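# Full spark orbits from a Vandermonde determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis and Oussa proved that, for $p$ prime, every irreducible representation of $\mathbb Z_p\rtimes H$ has a full spark orbit. Their proof combines Chebotarev's theorem on Fourier minors with a combinatorial criterion for cyclic shifts. We give a short proof that uses neither: we write down a vector whose orbit becomes a Vandermonde matrix after a change of basis and reduction modulo $p$. We also give a short, independent proof of the criterion itself, which expands no determinant.

## 1. Introduction

A family of vectors in a $d$-dimensional complex vector space is *full spark* if any $d$ of its members are linearly independent. For a subgroup $H\le \mathbb Z_N^\times$, the group $\mathbb Z_N\rtimes H$ has multiplication $(b,a)(b',a')=(b+ab',aa')$. The main theorem of Malikiosis and Oussa [MO, §4.1] is the following.

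**Theorem A.** *Let $p$ be prime, let $H\le\mathbb Z_p^\times$, and let $\pi$ be an irreducible unitary representation of $G=\mathbb Z_p\rtimes H$. For all $f$ in an open dense set of full measure, $(\pi(g)f)_{g\in G}$ is a full spark, equal norm, tight frame.*

They deduce it from a criterion that needs no group structure [MO, §4.2].

**Theorem B.** *Let $m_0,\dots,m_{M-1}\colon\mathbb Z_N\to\mathbb C$ be the columns of an $N\times M$ matrix in which every minor on cyclically consecutive rows is nonzero. For all $f\colon\mathbb Z_N\to\mathbb C$ in an open dense set of full measure, the $MN$ vectors*
$$i\longmapsto m_\ell(i)\,f(i-k)\qquad(0\le \ell<M,\ k\in\mathbb Z_N)$$
*form a full spark family.*

In both theorems it is enough to find one $f$ that gives a full spark family. Each of the finitely many relevant determinants is then a nonzero polynomial in $f$, so its zero set is closed, nowhere dense and null. In Theorem A, the norms are equal because $\pi$ is unitary. The frame is tight because its frame operator commutes with $\pi$ and so is scalar by Schur's lemma.

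### Previous proofs

The proof of Theorem A in [MO] lists the representations by Mackey theory and then uses two substantial ingredients.

1. **Chebotarev's theorem**, that every minor of the Fourier matrix of prime order is nonzero. It is quoted from [EI]. A particularly short proof is due to Frenkel [F] and to Goldstein, Guralnick and Isaacs [GGI]. It uses reduction modulo $p$, a lemma on multiple roots of sparse polynomials, and infinite descent.
2. **Theorem B.** Its proof follows Malikiosis's proof that full spark Gabor frames exist in every dimension [M]. One takes a block Laplace expansion and shows that a certain monomial occurs only once. This uses the cycle lemma, second moments of auxiliary random variables, and two applications of the rearrangement inequality.

For Theorem A alone, one could replace the second ingredient by the "lowest index monomial" argument of Lawrence, Pfander and Walnut [LPW], which applies when all minors are nonzero. That is the shortest route I can assemble from the literature. It still needs both Chebotarev's theorem and a uniqueness argument for a monomial. I know of no other proof of Theorem B. Recent constructions of full spark Gabor windows [L] still rest on [M].

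### What is new

* **A direct proof of Theorem A (§2).** One Vandermonde computation replaces both ingredients. The computation is about as long as Frenkel's proof of the first ingredient alone, and it contains Chebotarev's theorem as a special case. It also gives an explicit generating vector, which can be taken over a quadratic extension of the $p$th cyclotomic field (§4).
* **A new proof of Theorem B (§3).** We compare lowest-order terms in a linear relation and count zeros. The Laplace expansion, the cycle lemma and the rearrangement inequality are not needed.

Sections 2 and 3 are independent of each other, and they use only textbook algebra. Section 4 records consequences and is not needed for either theorem.

Several ideas are borrowed. Reduction modulo $1-\omega$ to a Vandermonde determinant goes back to Chebotarev (see [SL]). The reduction of $\prod(x-\zeta_i)$ to $(x-1)^d$ appears in [F, GGI]. The new point in §2 is the choice of vector, which makes this method apply to the whole nonabelian orbit at once. The test vector $(t^{r^2})$ in §3 comes from [M]. Comparing lowest-order terms is the principle behind Newton polygons and tropical independence [JP].

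## 2. Proof of Theorem A

Fix a prime $p$ and a transcendental number $\tau\in\mathbb C$. Let
$$F(x)=\sum_{n=0}^{p-1}\binom{\tau}{n}(x-1)^n$$
be the Taylor polynomial of $x^\tau$ at $x=1$. The group will act by the substitutions $F(x)\mapsto x^bF(x^a)$. These turn $x^\tau$ into $x^{a\tau+b}$, and the exponents $a\tau+b$ will be the nodes of our Vandermonde matrix.

Theorem A needs only the case $q=p$ of the following proposition. The general case has the same proof.

**Proposition.** *Let $q>1$ be a power of $p$, and let $1\le d\le p$. Let $\zeta_1,\dots,\zeta_d$ be distinct $q$th roots of unity. Let $(a_1,b_1),\dots,(a_d,b_d)$ be pairs of nonnegative integers with distinct images in $\mathbb Z_p^2$. Then the matrix*
$$\bigl(\zeta_i^{\,b_j}F(\zeta_i^{\,a_j})\bigr)_{i,j=1}^d$$
*is invertible.*

*Proof.* Let $\omega$ be a primitive $q$th root of unity, and put $R=\mathbb Z[\tfrac1{(p-1)!},\omega,\tau]\subset\mathbb C$. The minimal polynomial $\sum_{k=0}^{p-1}x^{kq/p}$ of $\omega$ takes the value $p$ at $x=1$, and $\tau$ is transcendental. Hence there is a ring homomorphism
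$$\rho\colon R\to\mathbb F_p[t],\qquad \rho(\omega)=1,\quad\rho(\tau)=t.$$

Put $g_j(x)=x^{b_j}F(x^{a_j})\in R[x]$. Near $x=1$ we have $F(x)=x^\tau+O((x-1)^p)$, and therefore $g_j(x)=x^{a_j\tau+b_j}+O((x-1)^p)$. So for $n<d$, the coefficient of $(x-1)^n$ in $g_j$ is $\binom{a_j\tau+b_j}{n}$.

Divide $g_j$ by the monic polynomial $Q(x)=\prod_{i=1}^d(x-\zeta_i)$:
$$g_j(x)=Q(x)s_j(x)+\sum_{n=0}^{d-1}c_{nj}(x-1)^n,\qquad s_j\in R[x],\quad c_{nj}\in R.\tag{1}$$
The map $\rho$ sends $Q$ to $(x-1)^d$. Applying $\rho$ to (1) and comparing coefficients therefore gives
$$\rho(c_{nj})=\binom{a_jt+b_j}{n}.$$
Since $n!\binom un$ is a monic polynomial of degree $n$ in $u$, Vandermonde's formula gives
$$\rho\bigl(\det(c_{nj})\bigr)=\frac{\prod_{j<k}\bigl((a_k-a_j)t+(b_k-b_j)\bigr)}{0!\,1!\cdots(d-1)!}\ne0\qquad\text{in }\mathbb F_p[t].$$
Thus the complex matrix $(c_{nj})$ is invertible. Setting $x=\zeta_i$ in (1) shows that $(g_j(\zeta_i))_{i,j}$ is the product of the invertible Vandermonde matrix $((\zeta_i-1)^n)_{i,n}$ and the matrix $(c_{nj})_{n,j}$. $\square$

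Since $F(1)=1$, the case $q=p$, $a_1=\dots=a_d=0$ is Chebotarev's theorem.

*Proof of Theorem A.* We first put $\pi$ in its usual form. Let $U=\pi(1,1)$ and $V_a=\pi(0,a)$, so that $\pi(b,a)=U^bV_a$ and $V_aUV_a^{-1}=U^a$. If $U=I$, then $\pi$ factors through the abelian group $H$. It is then one-dimensional, and any $f\neq0$ works.

Otherwise $Ue=\omega e$ for some $e\ne0$ and some primitive $p$th root of unity $\omega$. For $h\in H$ put $e_h=V_h^{-1}e$. Then
$$Ue_h=\omega^he_h,\qquad V_ae_h=e_{a^{-1}h}.$$
The $e_h$ have distinct eigenvalues and span an invariant subspace, so they form a basis. In the corresponding coordinates $f\colon H\to\mathbb C$,
$$(\pi(b,a)f)(h)=\omega^{bh}f(ah).\tag{2}$$

Now take
$$f(h)=F(\omega^h).\tag{3}$$
Writing $\zeta_h=\omega^h$, we get $(\pi(b,a)f)(h)=\zeta_h^{\,b}F(\zeta_h^{\,a})$. By the Proposition with $d=|H|$, any $|H|$ distinct group elements $(b,a)$ give linearly independent vectors. $\square$

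## 3. Proof of Theorem B

The hypothesis says that, for $L\le N$, a nontrivial linear combination of $L$ of the columns $m_\ell$ cannot vanish at $L$ cyclically consecutive points.

Write $[r]\in\{0,\dots,N-1\}$ for the residue of $r$ modulo $N$. Let $t$ be an indeterminate and put $f(r)=t^{[r]^2}$. We show that any $N$ vectors of the family are linearly independent over $\mathbb C[t]$. Their determinants are then nonzero polynomials in $t$, so all but finitely many complex values of $t$ give a full spark family.

Suppose there is a nontrivial relation over $\mathbb C[t]$ with at most $N$ nonzero coefficients. Let $K\subseteq\mathbb Z_N$ be the set of shifts that occur in it. For $k\in K$, let $L_k\ge1$ be the number of terms with shift $k$, and let $t^{e_k}$ be the largest power of $t$ dividing all their coefficients. Grouping the terms by shift gives
$$\sum_{k\in K}t^{\,e_k+[i-k]^2}\bigl(w_k(i)+O(t)\bigr)=0\qquad(i\in\mathbb Z_N).\tag{4}$$
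Here $O(t)$ denotes a polynomial divisible by $t$, and $w_k$ is a nontrivial complex combination of $L_k$ columns. Hence
$$w_k\text{ does not vanish at }L_k\text{ cyclically consecutive points.}\tag{5}$$

Translating $i$ and $k$ by the same amount preserves the form of (4) and (5). We may therefore assume that $0\in K$ and $e_0=\min_k e_k$. From now on, regard $i$ and $k$ as integers in $\{0,\dots,N-1\}$.

Call $k\in K$ *dominant at $i$* if it minimizes the exponent $e_k+[i-k]^2$ in (4). We make three observations.

**(a)** *If $k$ is the only dominant shift at $i$, then $w_k(i)=0$.* Indeed, $w_k(i)$ is then the coefficient of $t^{e_k+[i-k]^2}$ in (4).

**(b)** *If $k$ is dominant at $i$, then $k\le i$.* Otherwise $[i-k]=i+N-k>i$, and the shift $0$ has a smaller exponent.

**(c)** *If $k$ is dominant at $i<N-1$, then no $k'<k$ is dominant at $i+1$.* By (b) we have $k'<k\le i$. At $i$, the exponent of $k'$ is at least that of $k$. On passing to $i+1$, it grows by $2(i-k')+1$, while that of $k$ grows only by $2(i-k)+1$.

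Let $I_k$ be the set of $i$ at which $k$ is the largest dominant shift. These sets partition $\{0,\dots,N-1\}$. By (c), the largest dominant shift is nondecreasing in $i$, so each $I_k$ is an interval, possibly empty. Again by (c), $k$ is the only dominant shift at every point of $I_k$ except perhaps the first. For $k=0$ there is no exception, since there is no smaller shift.

By (a) and (5), it follows that $|I_k|\le L_k$ for every $k\in K$, and that $|I_0|\le L_0-1$. Therefore
$$N=\sum_{k\in K}|I_k|\le\Bigl(\sum_{k\in K}L_k\Bigr)-1\le N-1,$$
a contradiction. $\square$

## 4. Consequences

### A quadratic generator

**Corollary 1.** *The vector (3) also has a full spark orbit if $\tau$ is a root of a monic integer polynomial that has no root modulo $p$. In particular, for odd $p$ one may take $\tau=\sqrt r$, where $r$ is a quadratic nonresidue modulo $p$.*

*Proof.* The ring $\mathbb Z[\omega,\tau]$ consists of algebraic integers, so $p$ is not a unit in it and lies in a maximal ideal. The quotient map extends to a homomorphism $\rho$ from $R$ to a field of characteristic $p$. We have $\rho(\omega)=1$, because $(\rho(\omega)-1)^p=0$. By hypothesis $t=\rho(\tau)$ is not in $\mathbb F_p$, so the elements $a_jt+b_j$ are still distinct. The proof of the Proposition now applies unchanged. $\square$

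For comparison, the specialization used for Gabor frames in [M, Corollary 5.2] assumes, in dimension $d$, a parameter that is transcendental or has degree greater than $d(d-1)^2$ over the cyclotomic field.

### Composite moduli

The companion theorem in [MO, §4.1] also follows quickly.

**Corollary 2.** *Let $N$ be composite, let $p$ be its least prime factor, and let $H\le\mathbb Z_N^\times$.*

1. *If $|H|\ge p$, then no irreducible representation of $\mathbb Z_N\rtimes H$ of dimension greater than one has a full spark orbit.*
2. *If $N$ is a power of $p$ and the elements of $H$ are distinct modulo $p$, then some irreducible unitary representation of dimension $|H|$ has a full spark orbit.*

*Proof.* For the first part, let $e$ be an eigenvector of $U=\pi(1,1)$, with eigenvalue $\omega$. As in §2, the vectors $e_h$ span the space and $Ue_h=\omega^he_h$. If $\omega$ has order $m<N$, then $U^m=I$, so two members of every orbit coincide. Otherwise the dimension is $|H|\ge p$, and every eigenvalue of $U$ is a primitive $N$th root of unity. Then $\sum_{j=0}^{p-1}U^{jN/p}=0$, so every orbit has $p$ dependent members.

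For the second part, define $\pi$ by (2), with $\omega$ a primitive $N$th root of unity. It is irreducible, because $U$ has distinct eigenvalues and $H$ permutes its eigenlines transitively. The group $H$ embeds in $\mathbb Z_p^\times$, so it is cyclic of order less than $p$. After identifying $H$ with $\mathbb Z_{|H|}$, the orbit of $f$ is the family in Theorem B for the columns $m_b(h)=\omega^{bh}$. Every square submatrix of $(\omega^{bh})$ is invertible, by the Proposition applied to the roots $\omega^b$ and the pairs $(0,h)$. So Theorem B applies. $\square$

### Other frames

The Fourier matrix of any order satisfies the hypothesis of Theorem B, since its minors on cyclically consecutive rows are nonzero multiples of Vandermonde determinants with distinct nodes. Thus §3 also reproves the existence of full spark Gabor frames in every dimension [M].

Finally, let $m_\ell(i)=z^{\xi_i\lambda_\ell}$, where $z\ne0$ and $(\xi_i)$, $(\lambda_\ell)$ are strictly increasing sequences of nonnegative integers. Each minor is an integer polynomial in $z$ of degree at most $N\xi_{N-1}\lambda_{M-1}$. This polynomial is nonzero: removing an inversion from a permutation strictly raises the degree of the corresponding term, so the diagonal term alone has top degree. Theorem B therefore applies whenever $z$ is transcendental or algebraic of degree greater than $N\xi_{N-1}\lambda_{M-1}$. This recovers the theorem of [MO, §5].
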